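\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\CD}{\mathcal D}
\newcommand{\CL}{\mathcal L}
\newcommand{\CT}{\mathcal T}
\newcommand{\CG}{\mathcal G}
\newcommand{\CR}{\mathcal R}
\newcommand{\Ek}{\mathcal E_{\rm kin}}
\newcommand{\Ef}{\mathcal E_{\rm field}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title[Evaporation in the Vlasov-Nordstr\"om-Fokker-Planck system]{The Vlasov-Nordstr\"om-Fokker-Planck system with large finite mass: complete evaporation and a universal gravitational tail}
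\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q84, 35Q83, 35B40}
\keywords{Vlasov-Nordstr\"om-Fokker-Planck system, large data, self-similar asymptotics, late-time tail}

\begin{abstract}
In the spatially homogeneous Vlasov-Nordstr\"om-Fokker-Planck system without friction, the gravitational potential tends to $-\infty$ and the diffusion switches itself off. This regime is known to be stable. We prove that the opposite happens to every isolated system.

For smooth localized data of any mass $M>0$, with no smallness or symmetry assumption, we determine the large time behavior in three dimensions. (1) All the matter evaporates. The potential tends to zero in the mean along every causal curve, the kinetic energy is $3Mt+o(t)$, the field energy is $o(t)$, and the distribution of $(x/t,p/t)$ converges to an explicit thermal profile on the light cone. (2) Inside the cone the rescaled potential converges to the Lorentz invariant tail $-M/(4\pi(t^2-|x|^2))$, which depends on the data only through the mass.
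\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
The Vlasov-Nordstr\"om-Fokker-Planck (VNFP) system of Alc\'antara-Calogero \cite{AC} couples relativistic Brownian motion to a scalar theory of gravity. Without friction it reads
\begin{equation}\label{vnfp}
\left\{\begin{aligned}
&\pa_tF+v\cdot\na_xF-\na_xp^0\cdot\na_pF=m^2\na_p\cdot(\Lambda\na_pF),\qquad t>0,\ x,p\in\R^3,\\
&\pa_t^2\phi-\Delta_x\phi=-\mu,\qquad \mu=m^2\int_{\R^3}\frac{F}{p^0}\dd p,\\
&(F,\phi,\pa_t\phi)|_{t=0}=(F_0,\phi_0,\phi_1).
\end{aligned}\right.
\end{equation}
The unknowns are the particle density $F(t,x,p)\geq0$ and the potential $\phi(t,x)$, and
\[
m=e^\phi,\qquad p^0=\sqrt{m^2+|p|^2},\qquad v=\frac p{p^0},\qquad \Lambda=\frac{m^2\mathbf I+p\otimes p}{p^0}.
\]
The spacetime metric is $e^{2\phi}(-{\rm d}t^2+{\rm d}x^2)$.

Two mechanisms compete in \eqref{vnfp}. Diffusion heats the particles and tends to disperse them. Gravity binds them, and a deep potential also suppresses the diffusion through the factor $m^2$. For spatially homogeneous solutions gravity prevails: Alc\'antara-Calogero-Pankavich \cite{ACP} proved that $\phi\to-\infty$ linearly in time and that $F$ does not tend to zero. Chang-Liu-Yang \cite{CLY} showed that this weak diffusion regime is stable under small inhomogeneous perturbations.

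All those solutions have infinite mass. We consider an isolated system, such as a galaxy, and ask whether a sufficiently massive one can freeze its own diffusion, or stay bound by radiating the heat away as scalar waves. We show that neither can happen, and we identify the final state.

\subsection{Main results}
Throughout the paper the data are smooth and satisfy
\begin{equation}\label{data}
0\leq F_0\in C_c^\infty(\R^6),\quad M:=\iint F_0>0,\quad \Delta\phi_0,\ \phi_1\in C_c^\infty(\R^3),\quad \lim_{|x|\to\infty}\phi_0(x)=0.
\end{equation}
Thus $\phi_0$ may have the $1/|x|$ tail of a static body. Fix $R_0$ such that $F_0,\Delta\phi_0,\phi_1$ vanish for $|x|\geq R_0$. We call a solution \emph{regular} if it is smooth, if $F=0$ and $\phi=\phi_0$ for $|x|\geq R_0+t$, and if $F$ and its derivatives decay faster than every power of $|p|$, uniformly on compact time intervals. The data \eqref{data} launch a unique global regular solution. This follows by adapting Calogero's argument for the collisionless system \cite{Ca}, and the proof is given in the Appendix.

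Set
\[
\Ek(t)=\iint p^0F\dd x\dd p,\qquad \Ef(t)=\frac12\int\big(|\pa_t\phi|^2+|\na_x\phi|^2\big)\dd x.
\]
A \emph{causal curve} is a $1$-Lipschitz map $t\mapsto X(t)\in\R^3$. Our first result describes the matter.

\begin{theorem}\label{thm1}
For all data satisfying \eqref{data}, the solution of \eqref{vnfp} has the following properties.

{\rm(i)} The potential vanishes asymptotically along all causal curves:
\begin{equation}\label{mean}
\lim_{t\to\infty}\ \sup_{X\ {\rm causal}}\ \frac1t\int_0^t|\phi(s,X(s))|\dd s=0.
\end{equation}

{\rm(ii)} For every $\alpha\in(2,3)$ there are $C,\gamma>0$ such that, for $t\geq2$,
\begin{equation}\label{dense}
\iint_{\{F>t^{-\alpha}\}}F\dd x\dd p\leq\frac C{(\log t)^{1+\gamma}},\qquad \Ef(t)\leq\frac{Ct}{(\log t)^\gamma}.
\end{equation}
Moreover, $\Ek(t)/t\to3M$ as $t\to\infty$.

{\rm(iii)} There is a nonnegative measure $\nu$ on $\Sp$, of total mass $M$, such that for every bounded continuous $\Psi$
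\begin{equation}\label{profile}
\lim_{t\to\infty}\iint F(t,x,p)\,\Psi\Big(\frac xt,\frac pt\Big)\dd x\dd p=\int_{\Sp}\int_0^\infty\Psi(\omega,r\omega)\,\frac{r^2e^{-r}}2\dd r\dd\nu(\omega).
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{profile}, the mass in $\{|x|\leq ct\}$ tends to zero for every $c<1$, so no bound core of positive mass survives. The particles leave at asymptotically the speed of light, with the energy distribution of an ultra-relativistic gas at temperature $t$.
\end{remark}

\begin{remark}
The null geodesics of the spacetime are straight light rays with affine parameter $\int e^{2\phi}\dd t$. By \eqref{mean} and Jensen's inequality, all of them are future complete. In the homogeneous solutions of \cite{ACP}, none of them is.
\end{remark}

The second result describes the field that is left behind.

\begin{theorem}\label{thm2}
For all data satisfying \eqref{data} and every compact set $\mathcal K\subset\{(t,x):|x|<t\}$,
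\begin{equation}\label{tail}
\lim_{T\to\infty}\int_{\mathcal K}\Big|T^2\phi(Tt,Tx)+\frac{M}{4\pi(t^2-|x|^2)}\Big|\dd x\dd t=0.
\end{equation}
Moreover, $\int_0^T\!\int\mu\dd x\dd t=(\frac M2+o(1))\log T$. That is, the mean proper time of the particles grows like $\frac12\log T$.
\end{theorem}

\begin{remark}
No isotropy of $\nu$ is asserted or needed: this measure drops out of \eqref{tail}. If the diffusion in \eqref{vnfp} is multiplied by $\sigma>0$, the substitution $(\sigma^{-2}F,\phi)(t/\sigma,x/\sigma,p)$ reduces the system to $\sigma=1$. Hence an arbitrarily weak diffusion evaporates every galaxy, and the tail is $-M/(4\pi\sigma(t^2-|x|^2))$. Our constants depend on the solution. We do not claim pointwise decay of $\phi$, nor that the rates in \eqref{dense} are optimal.
\end{remark}

\subsection{Related works}
Without diffusion, \eqref{vnfp} is the Vlasov-Nordstr\"om system. Its local theory is due to Calogero-Rein \cite{CR}. Calogero \cite{Ca} obtained global classical solutions for large data from the field representation of Glassey-Strauss \cite{GS}, the energy flux through light cones and a lemma of Pallard \cite{Pa}. Small solutions disperse \cite{FJS,Wa}, whereas there are orbitally stable steady states \cite{CSS}.

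For the VNFP system, besides \cite{ACP,CLY}, Duan-Liu-Yang \cite{DLY} constructed global solutions near equilibrium in the presence of friction and of a constant background. We know of no earlier result on the large time behavior of \eqref{vnfp} with finite mass, even for small data. For the frictionless Vlasov-Poisson-Fokker-Planck system, convergence to the linear self-similar solution was proved for a class of global solutions by Carrillo-Soler-V\'azquez \cite{CSV}; see Carpio \cite{Car} for small data.

When $\phi\equiv0$, the first equation of \eqref{vnfp} describes Dudley's diffusion \cite{Du}, whose paths converge to the causal boundary of Minkowski space \cite{Ba}. Franchi-Le Jan \cite{FL} defined this process on curved spacetimes. Its lifetime and asymptotics on prescribed backgrounds are studied, for example, in \cite{BF,AT}. The radial law in \eqref{profile} is the self-similar solution of the linear ultra-relativistic equation, which is solved explicitly in \cite[Section 3]{ACP}. The content of our theorems is that the nonlinear system always reaches this regime, although the geometry is an unknown.

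\subsection{Strategies of the proof}
The total energy may grow linearly, and there is no reference solution to perturb around. The proof has four ingredients.
\begin{itemize}
\item \underline{Dissipation controls the source.} The diffusion is $m^2/p^0$ times the Laplacian of the mass hyperboloid, which has a spectral gap. The same factor $m^2/p^0$ appears in $\mu$. So the decay of $\iint F^q$ gives spacetime bounds for the source of gravity, whatever the field does.
\item \underline{Deep potentials are expensive.} We combine these bounds with the fluxes through light cones, as used in \cite{Ca}, and with the change of variables along causal curves that underlies \cite{Pa}. To keep $\phi$ of order one on a single causal curve during $[2^j,2^{j+1}]$ costs a dissipation of order $1/(j\log j)$. This series diverges, and a bootstrap shows that such intervals have density zero.
\item \underline{A free energy for the dense part.} We compare $F$ with a thermal barrier of height $t^{-a}$, $2<a<3$, by a one-sided version of the classical relative entropy. The degeneracy of the diffusion is absorbed by the value function of an optimal control problem over causal curves. The work done on the part of $F$ above the barrier cancels against the field energy, and the part below is too dilute to matter.
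\item \underline{Self-similar limit.} A truncation of $F$, in the spirit of the renormalization of DiPerna-Lions \cite{DL}, solves the force-free equation up to integrable errors. Explicit test functions then give \eqref{profile} and the limit of the source, and Huygens' principle gives \eqref{tail}.
\end{itemize}

\noindent{\it Notations.} Constants $C,c>0$ may depend on the solution, and $A\lesssim B$ means $A\leq CB$. The symbol $\iint$ denotes integration in $(x,p)\in\R^6$. We write $\jp=(1+|p|^2)^{1/2}$, $\pa\phi=(\pa_t\phi,\na_x\phi)$ and
\[
\CD=\pa_t+v\cdot\na_x-\na_xp^0\cdot\na_p,\qquad \CL=m^2\na_p\cdot(\Lambda\na_p),\qquad \Gamma(g)=\frac{m^2}{p^0}\big(m^2|\na_pg|^2+|p\cdot\na_pg|^2\big).
\]
On the past light cone of $(t,x)$ we put
\[
R=|y-x|,\quad \omega=\frac{y-x}R,\quad \ell=p^0+\omega\cdot p,\quad \CT=\na-\omega\pa_t,\quad \int_{C(t,x)}g\dd y=\int_{R\leq t}g(t-R,y)\dd y.
\]

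Section \ref{s2} shows that the diffusion rarely degenerates. Theorem \ref{thm1} is proved in Section \ref{s3} and Theorem \ref{thm2} in Section \ref{s4}. The Appendix, Section \ref{s5}, contains the existence proof.

\section{Non-degeneracy of the diffusion}\label{s2}

\subsection{Conservation laws and dissipation}
The vector field $\CD$ is divergence free, $\CL$ is symmetric, and $\Lambda v=p$. Direct computation gives
\begin{equation}\label{basic}
\CD p^0=\frac{m^2\pa_t\phi}{p^0},\qquad \CL g(p^0)=m^2\Big(3g'+\frac{|p|^2}{p^0}g''\Big).
\end{equation}
If $\theta$ is the angle around the axis $\omega$, cylindrical coordinates give
\begin{equation}\label{coord}
\frac{{\rm d}p}{p^0}={\rm d}p^0\dd\ell\dd\theta,\qquad p^0\geq m,\quad p^0-|p|\leq\ell\leq p^0+|p|.
\end{equation}
The mass is conserved and $0\leq F\leq\|F_0\|_\infty$. We split the potential as
\begin{equation}\label{ret}
\phi=\phi_{\rm lin}-U,\qquad U(t,x)=\frac1{4\pi}\int_{C(t,x)}\frac\mu R\dd y\geq0,
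\end{equation}
where $\phi_{\rm lin}$ is the free wave with data $(\phi_0,\phi_1)$.

\begin{lemma}\label{cons}
We have $|\phi_{\rm lin}|\lesssim(1+t)^{-1}$, and $\phi_{\rm lin}=0$ for $|x|<t-R_0$. As long as a regular solution exists,
\begin{gather}
m^2\leq1+C(1+t)^{-1},\qquad |1-m^2|\lesssim|\phi|,\label{mup}\\
\Ef'=-\int\mu\,\pa_t\phi\dd x,\qquad (\Ek+\Ef)'=3\iint m^2F,\qquad \Ek+\Ef\lesssim1+t,\label{energy}\\
\int_{C(t,x)}\int\frac\ell{p^0}F\dd p\dd y\leq M,\qquad \int_{C(t,x)}\Big(\int\ell F\dd p+\frac12|\CT\phi|^2\Big)\dd y\lesssim1+t.\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
The free wave $\pa_t\phi_{\rm lin}$ has compactly supported data. It is therefore $O((1+t)^{-1})$ and supported in $\{||x|-t|\leq R_0\}$. Since $\phi_0=O((1+|x|)^{-1})$, integration in time gives $\phi_{\rm lin}=O((1+|x|)^{-1})$. For $|x|<t-R_0$ the function $\phi_{\rm lin}$ is independent of $t$. It thus defines a harmonic function on $\R^3$ that decays at infinity, and so it vanishes. This proves the first claims, and \eqref{mup} follows from $\phi\leq\phi_{\rm lin}$.

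By \eqref{basic}, the quantities $e=\int p^0F\dd p+\frac12|\pa\phi|^2$ and $J=\int pF\dd p-\pa_t\phi\na\phi$ satisfy
\[
\pa_te+\na\cdot J=3m^2\int F\dd p,\qquad e+\omega\cdot J=\int\ell F\dd p+\frac12|\CT\phi|^2.
\]
The first identity in \eqref{energy} is the energy identity of the wave equation. For the rest, integrate this balance law, and the one for the mass, over $\R^3$ and over a solid past cone.
\end{proof}

\begin{lemma}\label{diss}
For $q>1$ and $T\geq3$,
\begin{gather}
\frac{\rm d}{{\rm d}t}\iint F^q\leq-\frac{4(q-1)}q\iint\frac{m^2F^q}{p^0},\label{casimir}\\
\int_0^T\!\!\int\mu\dd x\dd t\lesssim\log T.\label{logT}
\end{gather}
\end{lemma}

\begin{proof}
Since $\na_p\cdot(p/p^0)\geq2/p^0$, integration by parts gives $\int g^2/p^0\leq-\int g\,p\cdot\na_pg/p^0$ for decaying $g$. The Cauchy-Schwarz inequality yields
\begin{equation}\label{hardy}
\int\frac{m^2g^2}{p^0}\dd p\leq\int\Gamma(g)\dd p,
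\end{equation}
which is the well-known spectral gap of hyperbolic space. As $\frac{\rm d}{{\rm d}t}\iint F^q=-\frac{4(q-1)}q\iint\Gamma(F^{q/2})$, we get \eqref{casimir}.

Take $q=1+1/\log T$. Where $F\geq T^{-8}$ we have $F\leq e^8F^q$, so this region contributes $O(\log T)$ to \eqref{logT}. The region $\{F<T^{-8},|p|\leq T\}$ contributes $O(T^{-8}T^4T^2)$, because $|x|\leq R_0+T$. The region $\{|p|>T\}$ contributes $O(M)$.
\end{proof}

\subsection{The potential along causal curves}
For integers $j\geq0$ let $I_j=[2^j,2^{j+1}]$ and
\begin{gather*}
b_j=\sup_{X\ {\rm causal}}2^{-j}\int_{I_j}|\phi(t,X(t))|\dd t,\qquad Z(t)=\iint F^{3/2},\qquad Z_j=Z(2^j),\\
d_j=\int_0^{2^{j+1}}\Big(\frac{1+s}{2^j}\Big)^{1/2}\iint\frac{m^2F^{3/2}}{p^0}\dd s.
\end{gather*}
At a given $s$, the weights in $d_j$ add up over $j\geq J$ to at most $C\min\{1,(1+s)^{1/2}2^{-J/2}\}$. Splitting at $s=2^{J/2}$ and using \eqref{casimir}, we find
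\begin{equation}\label{dsum}
\sum_{j\geq J}d_j\lesssim Z(2^{J/2})+2^{-J/4}.
\end{equation}
The following is the key estimate of the paper.

\begin{proposition}\label{key}
For $j\geq3$ and $1\leq K\leq j$,
\begin{equation}\label{keyest}
b_j\lesssim\frac1K+K^2\,j\log j\,\big(d_j+j^{-2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $T=2^j$, let $X$ be causal, and let $t\in I_j$ be a time at which $\dot X$ exists. Since $|\phi_{\rm lin}|\lesssim1/T\leq1/K$, it suffices to estimate $U$. On $C(t,X(t))\times\R^3_p$ put
\[
s=t-R,\quad z=\frac{p^0}T,\quad \xi=R\,(1+\omega\cdot\dot X(t)),\quad \varrho(z)=\frac1{K^2j\log j\,(1+z/j^2)},\quad \delta=\frac{\varrho(z)}{\sqrt{T(1+s)}}.
\]
At each point either $\xi F^{1/2}\geq\delta$, or $F\lesssim\min\{1,\delta^2/\xi^2\}$. Consequently
\[
F\leq\frac{R\ell(1+z)}KF+\frac\xi\delta F^{3/2}+C\,\one_{\{R\ell(1+z)\leq K\}}\min\Big\{1,\frac{\delta^2}{\xi^2}\Big\}.
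\]
Inserting this into \eqref{ret} gives $U(t,X(t))\leq U_1+U_2+U_3$. We estimate the three terms in turn.

\smallskip
\noindent\underline{{\it Step 1. The flux term.}} By \eqref{flux},
\[
U_1\lesssim\frac1K\int_{C(t,X(t))}\int\Big(\frac\ell{p^0}+\frac\ell T\Big)F\dd p\dd y\lesssim\frac1K.
\]

\noindent\underline{{\it Step 2. The dissipation term.}} For fixed $y$, the map $t\mapsto s=t-|y-X(t)|$ is Lipschitz and nondecreasing, with derivative $1+\omega\cdot\dot X=\xi/R$. Also, $\delta$ is a function of $(s,y,p)$ only. Changing variables from $t$ to $s$, we obtain
\begin{align*}
\frac1T\int_{I_j}U_2\dd t&\leq\frac1T\int_0^{2T}\!\!\iint\frac{m^2F^{3/2}}{p^0\delta}\dd s\\
&=K^2j\log j\int_0^{2T}\Big(\frac{1+s}T\Big)^{1/2}\iint m^2F^{3/2}\Big(\frac1{p^0}+\frac1{Tj^2}\Big)\dd s\lesssim K^2j\log j\,(d_j+j^{-2}).
\end{align*}

\noindent\underline{{\it Step 3. The volume term.}} Using \eqref{coord} and integrating first in $\ell$ and $\theta$, we get
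\[
U_3\lesssim KT\int_0^\infty\frac{{\rm d}z}{1+z}\int_0^t\int_{\Sp}\min\Big\{1,\frac{\delta^2}{\xi^2}\Big\}\dd\omega\dd R.
\]
The set $\{\omega:1+\omega\cdot\dot X\leq\tau\}$ has area $O(\tau)$, uniformly for $|\dot X|\leq1$. Hence the integral over $\Sp$ is $O(\min\{1,\delta/R\})$. For $R\leq t/2$ we have $\delta\leq2\varrho/T$, while $\int_{t/2}^t(\delta/R)\dd R\lesssim\varrho/T$. Therefore
\[
\int_0^t\min\Big\{1,\frac\delta R\Big\}\dd R\lesssim\frac\varrho T\log\frac{T^2}\varrho\lesssim\frac\varrho T\big(j+\log(1+z/j^2)\big),
\]
and so
\[
U_3\lesssim\frac1{Kj\log j}\int_0^\infty\frac{j+\log(1+z/j^2)}{(1+z)(1+z/j^2)}\dd z\lesssim\frac1K.
\]
None of the bounds depends on $X$, and \eqref{keyest} follows.
\end{proof}

To pass from curves to densities we use dynamic programming. Let $V(t,x)\geq0$ be bounded and Lipschitz on finite time strips. For $t\geq t_1$ set
\[
W[V,t_1](t,x)=\sup\Big\{\int_{t_1}^tV(s,X(s))\dd s:\ X\text{ causal},\ X(t)=x\Big\}.
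\]
By translating, shortening and extending curves, one sees that this function is locally Lipschitz. Extending a curve by a straight segment shows that, at every point of differentiability,
\begin{equation}\label{HJ}
(\pa_t+v\cdot\na_x)W[V,t_1]\geq V\qquad\text{for all }|v|\leq1.
\end{equation}

\begin{lemma}\label{avg}
For $q\geq1$ we have $\displaystyle 2^{-j}\int_{I_j}\iint|\phi|F^q\dd t\leq b_j\iint F^q(2^j)$.
\end{lemma}

\begin{proof}
On $I_j$ the function $w=2^jb_j-W[|\phi|,2^j]$ is nonnegative and independent of $p$, and $\CD w\leq-|\phi|$. Since $(\CD-\CL)F^q\leq0$, we have $\frac{\rm d}{{\rm d}t}\iint wF^q\leq-\iint|\phi|F^q$. Integrate over $I_j$.
\end{proof}

\subsection{Counting the degenerate intervals}

\begin{proposition}\label{cesaro}
As $J\to\infty$, $\sum_{j\leq J}\min\{1,b_j\}=o(J)$.
\end{proposition}

\begin{proof}
For $\eps\in(0,1)$ let $N_\eps(k)$ be the number of $j\in[2^k,2^{k+1})$ with $b_j>\eps$. It is enough to prove $N_\eps(k)\leq C_\eps k$ for large $k$.

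\smallskip
\noindent\underline{{\it Step 1. The cost of a bad interval.}} In \eqref{keyest} take $K$ to be a large multiple of $1/\eps$. For large $j$, the inequality $b_j>\eps$ then forces $d_j\geq c_\eps/(j\log j)$. Thus, for $k\geq k_\eps$,
\begin{equation}\label{count}
N_\eps(k)\leq C_\eps\,k\,2^k\sum_{2^k\leq j<2^{k+1}}d_j.
\end{equation}

\noindent\underline{{\it Step 2. The gain on a good interval.}} We claim that
\begin{equation}\label{gain}
b_j\leq\tfrac14\quad\Longrightarrow\quad Z_{j+1}^{-1}\geq Z_j^{-1}+c.
\end{equation}
Use $m\geq1-|\phi|$, Lemma \ref{avg}, the Cauchy-Schwarz inequality, \eqref{casimir} and \eqref{energy}:
\begin{align*}
Z_{j+1}-b_jZ_j&\leq2^{-j}\int_{I_j}\iint mF^{3/2}\dd t\\
&\leq\Big(\int_{I_j}\iint\frac{m^2F^{3/2}}{p^0}\dd t\Big)^{1/2}\Big(4^{-j}\int_{I_j}\iint p^0F^{3/2}\dd t\Big)^{1/2}\lesssim(Z_j-Z_{j+1})^{1/2}.
\end{align*}
If $b_j\leq\frac14$, then either $Z_{j+1}\leq Z_j/2$ or the left side is at least $Z_j/4$. Since $Z$ is bounded, in both cases $Z_j-Z_{j+1}\geq cZ_j^2$. This implies \eqref{gain}.

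\smallskip
\noindent\underline{{\it Step 3. Bootstrap.}} Call $k$ favorable if $N_{1/4}(k)\leq2^{k-1}$. Since $\sum d_j<\infty$ and $\sum1/k=\infty$, \eqref{count} shows that there are arbitrarily large favorable $k$. For any favorable $k$, \eqref{gain} and the monotonicity of $Z$ give $Z_{2^{k+1}}\lesssim2^{-k}$. Then \eqref{dsum} and \eqref{count} give, if $k\geq k_\eps$,
\[
N_\eps(k+2)+N_\eps(k+3)\leq C_\eps k.
\]
In particular, if $k$ is favorable and large enough, then so are $k+2$ and $k+3$. Hence all large $k$ are favorable, and the last inequality holds for all large $k$.
\end{proof}

\section{Evaporation of the matter}\label{s3}
Fix $\alpha\in(2,3)$ and write
\[
\la(t)=t^{-\alpha},\qquad n(t)=\iint_{\{F>\la\}}F.
\]
In this section and the next, $t$ and $T$ are large.

\subsection{Free energy of the dense part}
Let $H(h)=(h\log h-h+1)\one_{\{h>1\}}$. Then $hH'-H=(h-1)_+$ and $hH''=\one_{\{h>1\}}$. Let $B=\exp(w_1(t,x)-w_2(t)p^0)$ with $w_1,w_2$ locally Lipschitz, and put $h=F/B$. The chain rule gives
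\[
(\CD-\CL)\big(BH(h)\big)=-(h-1)_+(\CD-\CL)B-BH''(h)\Gamma(h).
\]
Integrating, which the rapid decay of $F$ permits, we obtain
\begin{equation}\label{relent}
\frac{\rm d}{{\rm d}t}\iint BH(h)+\iint_{\{F>B\}}F\,\Gamma(\log h)=-\iint(F-B)_+\frac{(\CD-\CL)B}B.
\end{equation}

\begin{proposition}\label{free}
The estimates \eqref{dense} hold for some $\gamma\in(0,1)$. Moreover $b_j\to0$.
\end{proposition}

\begin{proof}
\noindent\underline{{\it Step 1. The barrier.}} Choose $a\in(\alpha,3)$ and $\kappa\in(1,3/a)$. Define
\[
W=W\big[t^{-1}(1-m^2)_+,1\big],\qquad B=t^{-a}\exp\Big(3W-\frac{p^0}{\kappa t}\Big).
\]
Since $(1-m^2)_+\leq\min\{1,2|\phi|\}$, the interval $I_j$ contributes at most $\min\{1,2b_j\}$ to $W$. By Proposition \ref{cesaro}, $0\leq W\leq o(\log t)$ uniformly in $x$. Hence, for large $t$,
\begin{equation}\label{Bbound}
t^{-a}e^{-p^0/(\kappa t)}\leq B\leq t^{-(a+\alpha)/2}.
\end{equation}
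By \eqref{basic},
\[
\frac{(\CD-\CL)B}B=\Big(3\CD W+\frac{3m^2}{\kappa t}-\frac at\Big)+\frac{p^0}{\kappa t^2}\Big(1-\frac{m^2|v|^2}\kappa\Big)-\frac{m^2\pa_t\phi}{\kappa t\,p^0}.
\]
By \eqref{HJ}, the first bracket is at least $(3/\kappa-a)/t$, however small $m$ may be. By \eqref{mup}, the second bracket is bounded below by a positive constant for large $t$. Thus
\begin{equation}\label{super}
\frac{(\CD-\CL)B}B\geq\frac ct\Big(1+\frac{p^0}t\Big)-\frac{m^2\pa_t\phi}{\kappa t\,p^0}.
\end{equation}

\noindent\underline{{\it Step 2. Cancellation of the work.}} Let
\[
\CG(t)=\iint BH(F/B)+\frac{\Ef(t)}{\kappa t},\qquad \mu_B=m^2\int\frac{\min\{F,B\}}{p^0}\dd p.
\]
Since $F-(F-B)_+=\min\{F,B\}$, it follows from \eqref{relent}, \eqref{super} and \eqref{energy} that
\[
\CG'\leq-\frac ct\iint(F-B)_+\Big(1+\frac{p^0}t\Big)-\frac{\Ef}{\kappa t^2}-\frac1{\kappa t}\int\mu_B\,\pa_t\phi\dd x.
\]
For $g\geq0$ and $L>0$ we have $\int g\dd p/p^0\lesssim L^2\|g\|_\infty+L^{-2}\int p^0g\dd p$. Optimizing in $L$ gives
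\[
\|\mu_B\|_2^2\lesssim t^{-\alpha}\Ek\lesssim t^{1-\alpha}.
\]
The last term in the bound for $\CG'$ is therefore at most $\Ef/(2\kappa t^2)+Ct^{1-\alpha}$. By \eqref{Bbound},
\[
BH(F/B)\leq(F-B)_+\log(F/B)\lesssim(F-B)_+(\log t+p^0/t).
\]
We conclude that, for some $\gamma\in(0,1)$,
\[
\CG'\leq-\frac{\gamma\,\CG}{t\log t}+Ct^{1-\alpha}.
\]
As $\alpha>2$, this gives $\CG\lesssim(\log t)^{-\gamma}$. On $\{F>\la\}$, \eqref{Bbound} implies $BH(F/B)\geq F(\log(F/B)-1)\geq cF\log t$. This proves \eqref{dense}.

\smallskip
\noindent\underline{{\it Step 3. Return to the potential.}} We now have $Z\lesssim n+\la^{1/2}\lesssim(\log t)^{-1-\gamma}$. So $d_j\lesssim j^{-1-\gamma}$ by \eqref{dsum}. Proposition \ref{key} gives $b_j\lesssim K^{-1}+K^2j^{-\gamma}\log j$ for $1\leq K\leq j$, whence $b_j\to0$.
\end{proof}

Summing over dyadic intervals, we deduce \eqref{mean} from $b_j\to0$. In the same way Lemma \ref{avg} gives
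\begin{equation}\label{massmean}
\int_0^T\!\!\iint|\phi|F\dd t=o(T).
\end{equation}

\subsection{Decoupling of the dilute part}
Fix a smooth, nondecreasing, concave $\beta$ with $\beta(h)=h$ for $h\leq4$ and $\beta$ constant for $h\geq5$. Set $f=\la\beta(F/\la)$. Then
\[
0\leq f\leq\min\{F,5\la\},\qquad F-f\leq F\one_{\{F>4\la\}},\qquad \|F-f\|_{L^1}\leq n.
\]
Define
\[
\CR=(\CD-\CL)f,\qquad \mathfrak e(t)=\iint|\CR|+\iint\frac{m^2|\pa\phi|}{(p^0)^2}f.
\]
Our test functions have the form $g=g(t,x,p,p^0)$. We write $Sg=\pa_tg+v\cdot\na_xg$, where the derivatives are taken at fixed $(p,p^0)$. Suppose that $|g|+p^0|\na_{(p,p^0)}g|\leq A$ on the support of $f$. Then \eqref{basic} gives $\CD g=Sg+O(Am^2|\pa\phi|/(p^0)^2)$, and so
\begin{equation}\label{test}
\Big|\frac{\rm d}{{\rm d}t}\iint fg-\iint f\,(Sg+\CL g)\Big|\lesssim A\,\mathfrak e(t).
\end{equation}

\begin{lemma}\label{dilute}
For large $T$,
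\begin{gather}
\int_T^{2T}\mathfrak e\dd t\lesssim(\log T)^{-1-\gamma},\label{eblock}\\
\int_T^\infty\Big(\mathfrak e+\iint\frac{m^2f}{\jp^2}\Big)\dd t<\infty,\label{eint}\\
\int_T^\infty\!\!\iint\frac{m^2(F-f)}{p^0}\dd t\lesssim(\log T)^{-\gamma}.\label{densesource}
\end{gather}
\end{lemma}

\begin{proof}
With $h=F/\la$ we have
\[
\CR=\la'\big(\beta(h)-h\beta'(h)\big)-\la^{-1}\beta''(h)\Gamma(F).
\]
The first term has $L^1$ norm at most $\alpha n/t$, and the second is nonnegative. Moreover $\iint\CR=\frac{\rm d}{{\rm d}t}\iint f$ and $M-n\leq\iint f\leq M$. Therefore
\[
\int_T^{2T}\!\!\iint|\CR|\dd t\leq n(T)+2\alpha\int_T^{2T}\frac nt\dd t\lesssim(\log T)^{-1-\gamma}.
\]
Next, $\int f\dd p/(p^0)^2\lesssim\la L+L^{-1}\int f\dd p/p^0$ for all $L>0$. Hence $m^2\int f\dd p/(p^0)^2\lesssim(\la\mu)^{1/2}$. By \eqref{energy} and \eqref{logT},
\[
\int_T^{2T}\!\!\iint\frac{m^2|\pa\phi|}{(p^0)^2}f\dd t\lesssim T^{-\alpha/2}\Big(\int_T^{2T}\Ef\dd t\Big)^{1/2}(\log T)^{1/2}\lesssim T^{1-\alpha/2}(\log T)^{1/2}.
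\]
This proves \eqref{eblock}, and dyadic summation shows that $\mathfrak e$ is integrable. The function $g=(1+p^0)^{-1}$ satisfies $Sg=0$ and $\CL g\leq-m^2(1+p^0)^{-2}$. So \eqref{test} gives \eqref{eint}.

Finally, \eqref{relent} with $B=\la$ gives
\[
\int_T^\infty\!\!\iint_{\{F>\la\}}\frac{\Gamma(F)}F\dd t\lesssim n(T)\log T+\int_T^\infty\frac nt\dd t\lesssim(\log T)^{-\gamma}.
\]
Apply \eqref{hardy} to $g=(\sqrt F-\sqrt\la)_+$. Since $4g^2\geq F-f$, we obtain \eqref{densesource}.
\end{proof}

\subsection{Long time behavior}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have already proved \eqref{mean} and \eqref{dense}. By \eqref{energy}, \eqref{mup} and \eqref{massmean}, the total energy is $3Mt+o(t)$. This completes (ii). The proof of (iii) takes three steps. Put $\hat p=p/\jp$.

\smallskip
\noindent\underline{{\it Step 1. The direction.}} Let $Y\in C^\infty(\R^3)$. We have
\[
\CL=\frac{m^2}{p^0}\big(m^2\Delta_p+(p\cdot\na_p)^2+2p\cdot\na_p\big),\qquad p\cdot\na_p\hat p=\jp^{-2}\hat p.
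\]
Using $m\leq p^0$ and $|p|\leq p^0$, we deduce
\begin{equation}\label{ang}
p^0|\na_pY(\hat p)|\lesssim1,\qquad |p\cdot\na_pY(\hat p)|\lesssim\jp^{-2},\qquad |\CL Y(\hat p)|\lesssim m^2\jp^{-2}.
\end{equation}
By \eqref{test} and \eqref{eint}, $\iint fY(\hat p)$ has a limit as $t\to\infty$. The limit equals $\int Y\dd\nu$ for a nonnegative measure $\nu$ of mass $M$ on the closed unit ball.

\smallskip
\noindent\underline{{\it Step 2. The energy.}} Fix $\tau>0$. For $t\in[\sqrt T,T]$ let
\[
u(t,p^0)=\Big(\frac T{T+\tau(T-t)}\Big)^3\exp\Big(-\frac{\tau p^0}{T+\tau(T-t)}\Big).
\]
With primes denoting derivatives in $p^0$, we have $\pa_tu+p^0u''+3u'=0$. Hence \eqref{basic} gives
\[
Su+\CL u=(1-m^2)\pa_tu-\frac{m^4}{p^0}u''=O\big(T^{-1}|\phi|+T^{-2}\big).
\]
For $g=Y(\hat p)u$, the cross term in $\CL g$ is $2m^2u'\,p\cdot\na_pY(\hat p)$. By \eqref{ang},
\begin{equation}\label{smallgen}
|Sg+\CL g|\lesssim T^{-1}|\phi|+T^{-2}+m^2\jp^{-2}.
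\end{equation}
Now \eqref{test}, \eqref{massmean} and \eqref{eint} show that $\iint fg$ changes by $o(1)$ between $t=\sqrt T$ and $t=T$. At $t=\sqrt T$ we have $u=(1+\tau)^{-3}+O(T^{-1/2}+p^0/T)$ and $\Ek\lesssim\sqrt T$. Therefore
\[
\lim_{T\to\infty}\iint F(T)\,Y(\hat p)\,e^{-\tau p^0/T}=(1+\tau)^{-3}\int Y\dd\nu.
\]
The function $(1+\tau)^{-3}$ is the Laplace transform of $\frac12r^2e^{-r}\dd r$, and the distributions of $p^0/T$ are tight by \eqref{energy}. So the distribution of $(\hat p,p^0/T)$ under $F(T)$ converges to $\nu\otimes\frac12r^2e^{-r}\dd r$. The limit gives no mass to $\{r=0\}$. Hence the mass in any bounded set of momenta tends to zero, and $\nu$ is carried by $\Sp$.

\smallskip
\noindent\underline{{\it Step 3. The position.}} Take $g=|x-t\hat p|^2/T^2$ on $[\sqrt T,T]$. Since $|v-\hat p|\leq|1-m^2|\lesssim|\phi|$, the bound \eqref{smallgen} holds again on the support of $f$. At $t=\sqrt T$ we have $g=O(1/T)$ there. As in Step 2,
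\[
\iint F(T)\,\Big|\frac xT-\hat p\Big|^2\longrightarrow0.
\]
Together with $p/T=(p^0/T)\hat p+O(1/T)$, this proves \eqref{profile}.
\end{proof}

\section{The universal tail}\label{s4}
The source $\mu$ contains the singular factor $1/p^0$, which \eqref{profile} does not control. We first show that slow particles contribute nothing in the limit.

\begin{lemma}\label{slow}
Let $\chi\in C_c^\infty((0,\infty))$, and for $\eps\in(0,1)$ let
\[
A_T(\eps)=\int\chi^2\Big(\frac tT\Big)\iint m^2f\,\Big(\frac1{p^0}-\frac1{\eps T+p^0}\Big)\dd t\geq0.
\]
Then $\limsup_{T\to\infty}A_T(\eps)\leq C_\chi\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $A_T=\int\chi^2(t/T)\iint m^2f/p^0\dd t$, which is finite for each $T$. Clearly $A_T\leq A_T(\eps)+C/\eps$. By \eqref{basic}, $\CL(L+p^0)^{-1}\leq-m^2(L+p^0)^{-2}$ for every $L>0$. Integrating this in $L$ from $T^{-5}$ to $\eps T$, we find
\[
\CL g_0\leq-m^2\Big(\frac1{T^{-5}+p^0}-\frac1{\eps T+p^0}\Big),\qquad g_0=\log\frac{\eps T+p^0}{T^{-5}+p^0}.
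\]
Use \eqref{test} with $g=\chi^2(t/T)g_0$ and integrate over all $t$. Here $A\lesssim\log T$, so by \eqref{eblock} the error is $O((\log T)^{-\gamma})$. Replacing $(T^{-5}+p^0)^{-1}$ by $1/p^0$ costs $O(1/T)$, because $\iint f/(p^0)^2\lesssim T^3$ for $t\sim T$. Furthermore,
\[
0\leq g_0\leq\log\Big(1+\frac{\eps T}{p^0}\Big)\leq\Big(\frac{\eps Tm^2}{p^0}\Big)^{1/2}+2|\phi|,
\]
so that
\[
|Sg|\lesssim\sqrt\eps\Big(\chi^2\frac{m^2}{p^0}+\frac{|\chi'|^2}T\Big)+\frac{|\chi'||\phi|}T.
\]
With \eqref{massmean} we arrive at $A_T(\eps)\leq C\sqrt\eps\,(A_T+1)+o(1)$. One small choice of $\eps$ shows that $A_T$ is bounded. The lemma then follows for every $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\mu_T(s,y)=T^4\mu(Ts,Ty)$ and $U_T(t,x)=T^2U(Tt,Tx)$. Then $U_T$ is the retarded potential of $\mu_T$. Let $O\supset\mathcal K$ be open with compact closure in $\{|x|<t\}$. By Lemma \ref{cons}, $T^2\phi(Tt,Tx)=-U_T(t,x)$ on $O$ for large $T$.

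\smallskip
\noindent\underline{{\it Step 1. The limit of the source.}} For $\zeta\in C_c((0,\infty)\times\R^3)$,
\[
\int\mu_T\zeta\dd y\dd s=\int\!\!\iint\frac{m^2F}{p^0}\,\zeta\Big(\frac tT,\frac xT\Big)\dd t.
\]
By \eqref{densesource}, Lemma \ref{slow}, \eqref{massmean} and \eqref{dense}, we may replace $m^2F/p^0$ by $F/(\eps T+p^0)$ with an error $O(\sqrt\eps)+o(1)$. Put $t=Ts$, apply \eqref{profile} and dominated convergence in $s$, and then let $\eps\to0$. Since $\int_0^\infty\frac12re^{-r}\dd r=\frac12$, we obtain
\begin{equation}\label{source}
\lim_{T\to\infty}\int\mu_T\zeta\dd y\dd s=\int_{\Sp}\int_0^\infty\zeta(s,s\omega)\frac{{\rm d}s}{2s}\dd\nu(\omega).
\end{equation}
In particular $\int_T^{2T}\!\int\mu\dd x\dd t\to\frac M2\log2$. This gives the last assertion of the theorem.

\smallskip
\noindent\underline{{\it Step 2. Weak convergence.}} For $\eta\in C_c^\infty(O)$,
\[
\int U_T\eta=\int\mu_T\,\zeta_\eta,\qquad \zeta_\eta(s,y)=\frac1{4\pi}\int\eta(s+|z|,y+z)\frac{{\rm d}z}{|z|},
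\]
and $|\zeta_\eta|\lesssim\|\eta\|_\infty$ for $s\geq0$. If $s\geq0$ and $(t,x)=(s+|z|,y+z)\in O$, then $s,y,z$ are bounded and
\begin{equation}\label{huy}
0<c\leq t^2-|x|^2=s^2-|y|^2+2(s|z|-y\cdot z).
\end{equation}
On the support of $\mu_T$ we have $|y|\leq s+R_0/T$. So for large $T$ only times $s$ in a fixed interval $[s_0,s_1]\subset(0,\infty)$ contribute, and \eqref{source} applies to $\zeta_\eta$.

For fixed $\omega$ and almost every $x$, substitute $t=s+|x-s\omega|$. Then
\[
2s=\frac{t^2-|x|^2}{t-x\cdot\omega},\qquad \frac{{\rm d}t}{{\rm d}s}=\frac{t-x\cdot\omega}{|x-s\omega|},\qquad\text{hence}\qquad \frac{{\rm d}s}{2s\,|x-s\omega|}=\frac{{\rm d}t}{t^2-|x|^2}.
\]
The last expression does not depend on $\omega$. It follows that
\begin{equation}\label{weak}
\lim_{T\to\infty}\int U_T\eta=\frac M{4\pi}\int\frac{\eta(t,x)}{t^2-|x|^2}\dd x\dd t.
\end{equation}

\noindent\underline{{\it Step 3. Compactness.}} For small $\delta>0$ choose a smooth function $\vartheta(s,y,v,r)\in[0,1]$, independent of $r$ for $r\geq\delta$, with
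\begin{align*}
&\vartheta=1\quad\text{on}\quad\big\{s_0\leq s\leq s_1,\ |y-sv|+|1-|v||\leq\delta,\ r\geq\delta\big\},\\
&\operatorname{supp}\vartheta\subset\big\{s_0/2\leq s\leq2s_1,\ |y-sv|+|1-|v||\leq2\delta,\ r\geq\delta/2\big\}.
\end{align*}
Below, functions of $(s,y,v,r)$ are evaluated at $(t/T,x/T,p/p^0,p^0/T)$. Let $\mu^\delta=\int f\vartheta\dd p/p^0$, and define $U_T^\delta$ from $\mu^\delta$ as $U_T$ was defined from $\mu$. Then
\[
|\mu-\mu^\delta|\leq\int\frac{m^2(F-f)}{p^0}\dd p+\int_{p^0\leq\delta T}\frac{m^2f}{p^0}\dd p+\frac C{\delta T}\int F\big(|\phi|+\one_{\{|y-sv|+1-|v|>\delta\}}\big)\dd p
\]
for $s_0T\leq t\leq s_1T$. By \eqref{densesource}, Lemma \ref{slow}, \eqref{massmean}, \eqref{profile} and the bound on $\zeta_\eta$,
\begin{equation}\label{approx}
\limsup_{T\to\infty}\|U_T-U_T^\delta\|_{L^1(O)}\lesssim\sqrt\delta.
\end{equation}

We claim that $U_T^\delta$ is bounded in $BV(O)$ for each small fixed $\delta$. The $L^1$ bound is clear. For the derivatives we use the splitting of Glassey-Strauss \cite{GS}. Write $\hat z=z/|z|$. On the support of $\vartheta$, \eqref{huy} reads $2s|z|(1-v\cdot\hat z)\geq c-C\delta$. Hence only those $z$ for which $|z|$ and $1-v\cdot\hat z$ are bounded below enter $\zeta_\eta$, and we may insert a smooth cutoff in $(z,v)$ to that region.

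In that region each first order derivative $\pa$ is a combination of $\pa_t+v\cdot\na_x$ and $\pa_{x_i}+\hat z_i\pa_t$, with coefficients smooth in $(z,v)$. Acting on $\eta(s+|z|,y+z)$, these operators become $\pa_s+v\cdot\na_y$ and $\pa_{z_i}$. An integration by parts in $z$ gives, on the support of $\vartheta$,
\[
\zeta_{\pa\eta}=(\pa_s+v\cdot\na_y)\zeta_1+\zeta_2,\qquad \sum_{k\leq2}|\na_v^k\zeta_1(s,y,v)|+|\zeta_2(s,y,v)|\lesssim\|\eta\|_\infty.
\]
Apply \eqref{test} to $g=\vartheta\zeta_1/r$. Since $p^0\geq\delta T/2$ on its support, we have $A\leq C_\delta\|\eta\|_\infty$ and
\[
Sg+\CL g=\frac\vartheta{p^0}\,\zeta_{\pa\eta}+O_\delta\big(T^{-1}\|\eta\|_\infty\big).
\]
Integration over $s_0T/2\leq t\leq2s_1T$ yields
\[
\Big|\int U_T^\delta\,\pa\eta\Big|=\Big|\int\!\!\iint\frac{f\vartheta}{p^0}\zeta_{\pa\eta}\dd t\Big|\leq C_\delta\|\eta\|_\infty,
\]
which proves the claim.

By Rellich's theorem and \eqref{approx}, every sequence $U_{T_k}$ with $T_k\to\infty$ is relatively compact in $L^1(\mathcal K)$. Its limit points are identified by \eqref{weak}. This proves \eqref{tail}.
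\end{proof}

\section{Appendix}\label{s5}
We prove here the existence statement used above. The field estimate follows Calogero \cite{Ca}. A comparison function replaces the compact momentum support, which diffusion destroys. Only Lemma \ref{cons} and the formulas preceding it are used. In this section constants may depend on the length of the time interval.

\begin{proposition}\label{exist}
For data satisfying \eqref{data}, the problem \eqref{vnfp} has a unique global regular solution.
\end{proposition}

\begin{proof}
\noindent\underline{{\it Step 1. The linear equation.}} Let $\phi$ be a given smooth function, equal to $\phi_0$ for $|x|\geq R_0+t$. The matrix $\Lambda$ has the square root $(p^0)^{-1/2}(m\mathbf I+p\otimes p/(p^0+m))$. So the generator of $\CD F=\CL F$ is a vector field plus a sum of squares of vector fields. In the frame $\pa_{x_i},\jp\pa_{p_i}$, the components of these fields are bounded together with all their derivatives.

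The standard theory of stochastic flows \cite{Ku} and the Feynman-Kac formula then give a unique solution that is smooth and rapidly decreasing in $p$; compare \cite[Proposition 2.2]{ACP}. The bounds for its $(x,p)$-derivatives depend only on the data and on bounds for $\phi$ and its $x$-derivatives. It satisfies $0\leq F\leq\|F_0\|_\infty$, and it vanishes for $|x|\geq R_0+t$ because $|v|<1$.

Let $Q(t)=3+2\int_0^t\|m^2\pa_t\phi\|_\infty\dd s$. For every $N\geq1$,
\begin{equation}\label{barrier}
F\leq C_N\min\big\{1,\big(Q/(p^0)^2\big)^N\big\},
\end{equation}
where $C_N$ depends on $\phi$ only through an upper bound. To see this, let $\Phi=(Q/(p^0)^2)^N$. In the region $(p^0)^2\geq Q$, \eqref{basic} gives $\CD\Phi\geq0$ and $\CL\Phi\leq C\Phi$. Outside this region $\Phi\geq1$. The maximum principle gives $F\leq Ce^{Ct}\Phi$.

\smallskip
\noindent\underline{{\it Step 2. Local existence and continuation.}} Set
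\[
\|g\|_k=\|\jp g\|_{H^k_xL^2_p},\qquad [g]_k=\|\jp^{1/2}(\na_pg,\,p\cdot\na_pg)\|_{H^k_xL^2_p},\qquad [g]_{-1}=0.
\]
For $k\geq0$ the linear solution satisfies
\begin{equation}\label{Hk}
\begin{gathered}
\frac{\rm d}{{\rm d}t}\|F\|_k^2+c[F]_k^2\leq C_k\big(1+[F]_{k-1}^2\big)\big(1+\|F\|_k^2+\|\na\phi\|_{H^k}^2\big),\\
\|\mu\|_{H^k}\leq C_k\big(\|F\|_k+\|\na\phi\|_{H^k}\big),
\end{gathered}
\end{equation}
where the constants depend on $\phi$ only through $\sup(|\phi|+|\pa\phi|)$.

Indeed, by \eqref{barrier} this supremum controls $\|\jp F\|_{L^\infty_xL^2_p}$. Differentiate the equation at most $k$ times in $x$ and take the weighted $L^2$ estimate. The commutator with $v\cdot\na_x$ consists of products of $x$-derivatives of $\na\phi$ and $F$ of total order at most $k$. After one integration by parts in $p$, so does the commutator with the force, whose coefficient is $O(\jp^{-1})$. By Moser's product inequality these terms contribute at most
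\[
C(\|F\|_k+\|\na\phi\|_{H^k})(\|F\|_k+[F]_k).
\]
The same inequality gives the bound for $\mu$.

The $\phi$-derivatives of $m^2\Lambda$ are bounded by multiples of $\Lambda$ as quadratic forms. So the diffusion commutator consists of products of $x$-derivatives of $\na\phi$ and $(\na_pF,p\cdot\na_pF)$ of total order at most $k-1$. If no derivative falls on $\na\phi$, we use its $L^\infty$ bound. Otherwise we estimate both the $\phi$ factor and the $F$ factor in $L^4_x$, using $H^1\subset L^4$. The contribution is at most
\[
C(1+\|\na\phi\|_{H^k})[F]_{k-1}(\|F\|_k+[F]_k).
\]
Young's inequality now gives \eqref{Hk}.

Starting from $\phi^0=\phi_{\rm lin}$, let $F^i$ solve the linear equation with potential $\phi^i$, and let $\phi^{i+1}$ solve the wave equation with the resulting source. Induction on $k$ in \eqref{Hk} shows that, on a short time interval, a large ball for $\|\pa\phi\|_{L^\infty_tH^3_x}$ is preserved. For $k>3$ the same induction gives
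\[
\|\pa\phi^{i+1}(t)\|_{H^k}\leq C_k\Big(1+\int_0^t\sup_{s'\leq s}\|\pa\phi^i(s')\|_{H^k}\dd s\Big).
\]
Hence all these norms are bounded on that interval, uniformly in $i$.

For two potentials in the ball, the $L^2$ estimate for the difference gives
\[
\sup_t\|F-\tilde F\|_0\lesssim\sup_t\|\phi-\tilde\phi\|_{H^1},
\]
because $\|F\|_3$ and $\int[F]_2^2\dd t$ are bounded. So on a short interval the iteration contracts in the norm $\sup_t(\|\phi\|_{H^1}+\|\pa_t\phi\|_{L^2})$ of differences. The limit is regular by Step 1 and the equations, and the difference estimate also gives uniqueness. By \eqref{Hk}, the energy estimate for the wave equation and induction on $k$, the solution continues as long as $\|\pa\phi\|_\infty$ stays bounded.

\smallskip
\noindent\underline{{\it Step 3. The field estimate.}} Consider a regular solution on a bounded interval $[0,T_*)$. By \eqref{mup}, $m$ is bounded, so \eqref{barrier} holds uniformly. Let $\tilde\mu=m^2\int F\dd p/\ell$. By \eqref{coord}, \eqref{barrier} and $m^2|\log m|\lesssim1$,
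\[
\mu\leq2\tilde\mu\lesssim Q\log Q,\qquad \mu\lesssim L\log Q+\frac1L\int\ell F\dd p\quad(L>0).
\]
For the second bound we split the integral at $\ell p^0=L$. Optimizing in $L$ and using \eqref{flux}, we obtain
\begin{equation}\label{mucone}
\int_{C(t,x)}\mu^2\dd y\lesssim\log Q(t).
\end{equation}

Write $\mu=\int G\dd u/\langle u\rangle$ with $G(t,y,u)=m^4F(t,y,mu)$. In these variables $v=u/\langle u\rangle$ does not depend on $\phi$. Differentiate \eqref{ret} and use
\[
\pa_t=\frac{(\pa_t+v\cdot\na)-v\cdot\CT}{1+\omega\cdot v},\qquad \na=\CT+\omega\pa_t.
\]
The operator $\CT$ is the gradient in $y$ along the cone, so the terms containing it can be integrated by parts. The boundary terms depend only on the data. Since $1-|v|^2\leq2(1+\omega\cdot v)$,
\[
\Big|\na_y\cdot\frac v{(1+\omega\cdot v)R}\Big|=\frac{\big||v|^2+\omega\cdot v\big|}{(1+\omega\cdot v)^2R^2}\leq\frac1{(1+\omega\cdot v)R^2}.
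\]
These terms are therefore bounded by $C+C\int_{C(t,x)}\tilde\mu R^{-2}\dd y$.

The remaining term involves, with $\omega$ frozen,
\[
\int\frac{(\pa_t+v\cdot\na)G}{\langle u\rangle+\omega\cdot u}\dd u=\pa_t\int\frac{m^2F}\ell\dd p+\na\cdot\int\frac{m^2Fv}\ell\dd p=\int F\,(\CD+\CL)\frac{m^2}\ell\dd p.
\]
From $\CD\ell=-m^2\omega\cdot\CT\phi/p^0$, $\CL\ell=3m^2\ell/p^0$ and $\Gamma(\ell)=m^2\ell^2/p^0$, we compute
\[
(\CD+\CL)\frac{m^2}\ell=\frac{2m^2\pa_t\phi}{p^0}+\frac{m^2}\ell\Big[\Big(2v+\frac{m^2\omega}{p^0\ell}\Big)\cdot\CT\phi-\frac{m^2}{p^0}\Big].
\]
As $m^2\leq2p^0\ell$, we conclude that
\[
|\pa\phi(t,x)|\lesssim1+\int_{C(t,x)}\Big(\frac{\tilde\mu}{R^2}+\frac{\tilde\mu\,(1+|\CT\phi|)}R+\frac{\mu\,|\pa_t\phi|}R\Big)\dd y.
\]

Let $P(t)=3+\int_0^t\|\pa\phi\|_\infty^2\dd s$, so that $Q^2\lesssim P$. The Cauchy-Schwarz inequality on the cone, \eqref{flux} and \eqref{mucone} give
\[
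P'\lesssim1+\int_0^tQ^2\log^2Q\dd s+P\log Q\lesssim\Big(P+\int_0^tP\log P\dd s\Big)\log P.
\]
Thus $P_1=P+\int_0^tP\log P\dd s$ satisfies $P_1'\lesssim P_1\log P_1$. Hence $P_1$ is bounded on $[0,T_*)$, and so is $P'=\|\pa\phi\|_\infty^2$. By Step 2 the solution is global.
\end{proof}

\end{document}
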